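\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Envy-Free Decompositions for Four Agents:\\ A Short Proof Without a Computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lottery over assignments of objects to agents is \emph{decomposition envy-free} (Dec-EF) if no
agent envies any given other agent with probability above $1/2$. Kawase, Suksompong, Sumita and
Yokoi asked whether such a lottery can implement every assignment matrix that is envy-free under
stochastic dominance (SD-EF). Li, He and Li showed that the answer is yes for four agents, by having
a computer enumerate and certify the $26{,}927$ vertices of $762$ polytopes. We give a short
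elementary proof. It subtracts at most five explicit lotteries from the matrix and reduces the
remainder to a $3\times3$ matrix. No preference profiles are enumerated, and the only outside result
used is the Birkhoff--von~Neumann theorem. The proof also yields a stronger statement:
\emph{every $4\times4$ bistochastic matrix has a single decomposition that is Dec-EF for all
profiles under which the matrix is SD-EF}. Under any other profile, each envy probability exceeds
$1/2$ by at most the amount by which the corresponding dominance condition fails.
\end{abstract}

\section{Introduction}

When indivisible objects cannot be divided fairly, one can still divide fairly the chances of
receiving them. A rule such as probabilistic serial~\cite{BM01} records these chances in a
bistochastic \emph{assignment matrix} $P$, and the usual fairness requirement, SD-EF, asks that each
agent find its own row at least as good as every other row in the sense of stochastic dominance. To
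hand out the objects, one needs a lottery over assignments with marginals $P$. Such a
\emph{decomposition} always exists~\cite{Bir46,vN53}, but there are usually many.

Kawase et al.~\cite{KSSY26} pointed out that some are much less fair than others. If three agents
with a common ranking are served by a random cyclic shift, then all rows of $P$ are equal, yet each
agent envies one particular rival two times out of three. They therefore asked for a Dec-EF
decomposition, in which each such probability is at most $1/2$, and they constructed one for SD-EF
matrices with at most three agents or at most two distinct preferences. The main theorem of Li, He
and Li~\cite{LHL26} extends this to all SD-EF matrices with four agents. Their proof uses convexity
to pass to the vertices of the SD-EF polytope of each profile, and then solves a linear program at
every vertex by computer. To our knowledge, no other proof has appeared.

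The obstacle to a proof by hand is that one lottery must satisfy twelve envy constraints at once,
and these constraints change with the profile. We avoid this by replacing them with conditions that
do not mention preferences. Each pair of agents defines a flow on the objects, and excessive envy
forces this flow to circulate. We then build a decomposition in which no pair's flow circulates
that much.

\paragraph{Our contributions.} Table~\ref{tab:overview} compares the proofs.
\begin{itemize}
\item We prove the four-agent theorem of~\cite{LHL26} in full, including the tightness of $1/2$ for
every profile (Corollary~\ref{cor:main}). The proof consists of four elementary lemmas and an
explicit construction.
\item Our decomposition is computed from $P$ alone, whereas those of~\cite{LHL26} are optimized for
a profile. It also comes with an envy bound for matrices that are not SD-EF
(Theorem~\ref{thm:main}).
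\end{itemize}

\begin{table}[t]
\centering
\caption{Proofs that every SD-EF matrix with $n$ agents has a Dec-EF decomposition.}
\label{tab:overview}
\smallskip
\begin{tabular}{@{}llll@{}}
\toprule
case & source & method & decomposition depends on\\
\midrule
$n=3$ & \cite{KSSY26} & explicit construction & the matrix\\
$n=4$ & \cite{LHL26} & $26{,}927$ computed certificates & the matrix and the profile\\
$n=4$ & Theorem~\ref{thm:main} & explicit construction & the matrix\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

SD-EF is due to Bogomolnaia and Moulin~\cite{BM01}. Decompositions with further guarantees have been
studied for constrained allocation~\cite{BCKM13} and for combining ex-ante with ex-post
fairness~\cite{AFSV24}.

We borrow from both of the closest papers. Kawase et al.~\cite{KSSY26} prove their two theorems by
subtracting a symmetric lottery until an entry of the matrix vanishes. Our construction begins in
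the same way, and the decomposition in Lemma~\ref{lem:balance}(a) is their three-agent
decomposition, described differently. Li et al.~\cite{LHL26}, in treating profiles where all agents
but two are alike, express both envy and stochastic dominance through antisymmetric differences of
joint probabilities. These differences are our flows. The counting argument for the lower bound in
Corollary~\ref{cor:main} is also theirs. They further show that two standard decompositions that
depend on $P$ alone, greedy and maximum entropy, can fail for four agents.

Two smaller devices are classical. Comparing the cyclic rotations of a list through partial sums, as
in Lemma~\ref{lem:rotation}, is the idea behind the cycle lemma~\cite{DM47}. The weight shifts in
Lemma~\ref{lem:balance} are the standard margin-preserving moves for ranked data and contingency
tables~\cite{DS98}.

\section{Preliminaries}\label{sec:prelim}

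There are four agents, denoted $i,j,k,\ell$ in any order, and four objects $1,2,3,4$. We write
$(a,b,c,d)$ for an arbitrary ordering of the objects. A \emph{profile} $R$ gives each agent $i$ a
strict preference $\succ_i$, and $U_i^m$ is the set of its $m$ best objects. An \emph{assignment} is a
bijection $\sigma$ from agents to objects. Matrices have a row for each agent and a column for each
object, and a \emph{line} is a row or a column. For a set $U$ of objects, let
$P_i(U)=\sum_{x\in U}P_{ix}$.

\paragraph{SD-EF.} For a bistochastic matrix $P$ and a profile, the \emph{deficit} of $i$ toward $j$
is
\[
\delta_{ij}(P)=\max_{1\le m\le4}\big(P_j(U_i^m)-P_i(U_i^m)\big).
\]
The term $m=4$ shows that it is non-negative. The matrix is \emph{SD-EF} if all deficits are zero.

\paragraph{Decompositions and Dec-EF.} A \emph{weighting} $\pi$ gives each assignment a non-negative
weight, and $\pi[E]$ is the total weight of the assignments satisfying $E$. Its matrix $M(\pi)$ has
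entries $M(\pi)_{ix}=\pi[\sigma(i)=x]$, and we call $\pi$ a \emph{decomposition} of $M(\pi)$. Every
line of $M(\pi)$ sums to the total weight, so a decomposition of a bistochastic matrix is a
probability distribution. The Birkhoff--von~Neumann theorem~\cite{Bir46,vN53} states that every
bistochastic matrix has a decomposition. We need it only for $3\times3$ matrices.

\begin{definition}[\cite{KSSY26}]
Let $\pi$ decompose a bistochastic matrix, and let $e_{ij}(\pi)=\pi[\sigma(j)\succ_i\sigma(i)]$. Then
$\pi$ is \emph{Dec-EF} if $e_{ij}(\pi)\le\frac12$ whenever $i\ne j$. A matrix with such a
decomposition is \emph{EF-decomposable}.
\end{definition}

As in~\cite{LHL26}, we put $\lambda(R)=\max_P\min_\pi\max_{i\ne j}e_{ij}(\pi)$, where $P$ ranges over
the SD-EF matrices of $R$ and $\pi$ over the decompositions of $P$.

\paragraph{Flows.} The \emph{flow} of an ordered pair $(i,j)$ of distinct agents under a weighting
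$\pi$ is the array
\[
F_{xy}=\pi[\sigma(i)=x,\ \sigma(j)=y]-\pi[\sigma(i)=y,\ \sigma(j)=x].
\]
It is linear in $\pi$, satisfies $F_{yx}=-F_{xy}$, and changes sign when $i$ and $j$ are exchanged.
If $P=M(\pi)$, then $\sum_yF_{xy}=P_{ix}-P_{jx}$, and so for every set $U$ of objects,
\begin{equation}\label{eq:cut}
\sum_{x\in U,\ y\notin U}F_{xy}=P_i(U)-P_j(U).
\end{equation}
We say that $x\to y$ is an \emph{arc} if $F_{xy}>0$. An object is a \emph{source} if no arc enters
it, and a \emph{sink} if no arc leaves it. In particular, an object that $j$ never receives is a
source, and one that $i$ never receives is a sink. Weightings and flows for three agents and three
objects are defined in the same way.

\section{Structural Results}\label{sec:structure}

We need two tools: one turns envy into circulation, and the other removes circulation from small
problems. If objects $a$ and $b$ are merged into a single object $*$, the bottleneck of a flow $F$
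along the triangle $*\to c\to d\to *$ is
\[
\kappa_F(a,b,c,d)=\min\{F_{ac}+F_{bc},\ F_{cd},\ F_{da}+F_{db}\}.
\]
Preferences enter the proof of Theorem~\ref{thm:main} only through the following lemma.

\begin{lemma}[Rotation]\label{lem:rotation}
Let $\pi$ decompose a bistochastic matrix $P$, let $F$ be the flow of $(i,j)$, and suppose that
$e_{ij}(\pi)>\frac12+\delta_{ij}(P)$. List the objects from worst to best for $i$. Then each of the
four cyclic rotations $(a,b,c,d)$ of this list satisfies
\begin{equation}\label{eq:circ}
\kappa_F(a,b,c,d)>F_{ba}.
\end{equation}
\end{lemma}
\begin{proof}
For a list of the objects, let $S$ be the sum of $F_{xy}$ over the six pairs in which $x$ precedes
$y$. The worst-to-best list has $S=2e_{ij}(\pi)-1>2\delta_{ij}(P)$. Each rotation arises from it by
moving a final segment $U=U_i^m$ to the front. By~\eqref{eq:cut}, this adds
$2(P_i(U)-P_j(U))\ge-2\delta_{ij}(P)$ to $S$. Hence $S>0$ for all four rotations. For any rotation
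$(a,b,c,d)$, the three sums
\begin{align*}
S(a,b,c,d)+S(d,a,b,c)&=2(F_{ac}+F_{bc}-F_{ba}),\\
S(a,b,c,d)+S(c,d,a,b)&=2(F_{cd}-F_{ba}),\\
S(d,a,b,c)+S(c,d,a,b)&=2(F_{da}+F_{db}-F_{ba})
\end{align*}
are therefore positive.
\end{proof}

Call a non-negative $2\times2$ table $T$ \emph{balanced} if
$\min\{T_{11},T_{22}\}=\min\{T_{12},T_{21}\}$.

\begin{lemma}[Balancing]\label{lem:balance}
\leavevmode
\begin{enumerate}
\item[(a)] Every $3\times3$ bistochastic matrix has a decomposition in which no flow contains a
directed triangle.
\item[(b)] Any two non-negative row sums and two non-negative column sums with the same total are
realized by a balanced table.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Start from any decomposition. The three even permutation matrices sum to the all-ones matrix, as
do the three odd ones. So we may take the same weight from each assignment of one parity and add it
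to each assignment of the other. Do so until the smallest even weight equals the smallest odd
weight; all weights stay non-negative. The assignments with
$(\sigma(i),\sigma(j))=(x,y),(y,z),(z,x)$ form one parity class, and exchanging the objects of $i$ and
$j$ maps it onto the other. A directed triangle $x\to y\to z\to x$ would make each of the three
strictly heavier than its image, so the two smallest weights would differ.

(b) Start from any non-negative table with these sums, for instance the one of rank at most one.
Lower the diagonal with the larger minimum and raise the other diagonal by the same amount, until
the minima agree.
\end{proof}

\section{Four Agents}\label{sec:four}

\begin{theorem}\label{thm:main}
Every $4\times4$ bistochastic matrix $P$ has a decomposition $\pi$ such that, for every profile and
all $i\ne j$,
\[
e_{ij}(\pi)\le\tfrac12+\delta_{ij}(P).
\]
\end{theorem}

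\paragraph{Proof overview.} If some line of $P$ has two zeros, we can merge two objects or two agents
and apply Lemma~\ref{lem:balance} (Section~\ref{sec:twozeros}). Otherwise the zeros of $P$ lie in
distinct lines, and there is an explicit weighting that avoids them and has very simple flows
(Section~\ref{sec:matching}). We subtract such weightings until two zeros share a line, and check
that adding them back cannot produce~\eqref{eq:circ} for all four rotations
(Section~\ref{sec:assembly}).

\subsection{Two Zeros in a Line}\label{sec:twozeros}

An ordering $(a,b,c,d)$ is \emph{bad} for a flow $F$ if $\kappa_F(a,b,c,d)>|F_{ab}|$. A flow is
\emph{tame} if it has no bad ordering and no directed $4$-cycle. Badness is symmetric in $a$ and $b$,
and $(a,b,c,d)$ is bad for $F$ exactly when $(a,b,d,c)$ is bad for $-F$. So tameness does not depend
on the order of the two agents.

In a bad ordering, $c\to d$ is an arc, and neither $c$ nor $d$ is a source or a sink. A flow with a
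source or a sink has no directed $4$-cycle. In particular, a flow is tame if each of its arcs touches
a source or a sink.

\begin{lemma}\label{lem:twozeros}
If a non-negative multiple of a $4\times4$ bistochastic matrix has two zeros in one line, then it has
a decomposition in which all flows are tame.
\end{lemma}
\begin{proof}
The zero matrix is trivial, so by scaling we may assume that the matrix $P$ is bistochastic.

\medskip\noindent\emph{Case A: two zeros in a row}, say $P_{k1}=P_{k2}=0$. Delete agent $k$ and add
columns $3$ and $4$ to form one object $*$. The result is a $3\times3$ bistochastic matrix, which we
decompose by Lemma~\ref{lem:balance}(a). Each agent $i\ne k$ receives $*$ in two of the six
assignments, with total weight $P_{i3}+P_{i4}$. Split these two weights between ``$i$ receives $3$''
and ``$i$ receives $4$'' by a balanced table, so that the two options get totals $P_{i3}$ and
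$P_{i4}$. Agent $k$ takes the remaining object. The resulting weighting has the correct rows for all
agents other than $k$, and hence, by the column sums, for $k$ too.

\emph{Pairs $(k,j)$.} Objects $1$ and $2$ are sinks. If there is an arc between $3$ and $4$, its tail
is therefore a source. So the flow is tame.

\emph{Pairs $(i,j)$ not containing $k$.} Here $F_{34}=0$, because $k$ always holds $3$ or $4$. The flow
$G$ of $(i,j)$ in the three-agent decomposition has $G_{12}=F_{12}$ and $G_{*x}=F_{3x}+F_{4x}$ for
$x=1,2$. Let $Q_{xy}$ be the weight with which $i$ receives $x$ and $j$ receives $y$. The tables of $i$
and $j$ are balanced, so
\[
\min\{Q_{31},Q_{42}\}-\min\{Q_{13},Q_{24}\}=\min\{Q_{32},Q_{41}\}-\min\{Q_{23},Q_{14}\}.
\]
A difference $\min\{u,v\}-\min\{u',v'\}$ always lies between $u-u'$ and $v-v'$. Hence
\begin{equation}\label{eq:balanced}
\min\{F_{31},F_{42}\}\le\max\{F_{32},F_{41}\}.
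\end{equation}
The construction is symmetric under renaming $1\leftrightarrow2$ and under renaming
$3\leftrightarrow4$. Since $F_{34}=0$, a directed $4$-cycle is $3\to1\to4\to2\to3$ up to such
renaming, and this violates~\eqref{eq:balanced}.

Now let $(a,b,c,d)$ be bad. Then $\{c,d\}\ne\{3,4\}$ because $F_{34}=0$, and $\{c,d\}\ne\{1,2\}$
because $G$ has no directed triangle. After exchanging $i$ and $j$ if necessary and renaming, we have
$c=1$, $d=4$ and $\{a,b\}=\{2,3\}$. With $\theta=|F_{23}|$, badness reads
\[
F_{21}+F_{31}>\theta,\qquad F_{14}>\theta,\qquad F_{42}>\theta.
\]
The right side of~\eqref{eq:balanced} is at most $\theta$, while $F_{42}>\theta$, so
$F_{31}\le\theta$. It follows that
\[
G_{21}=F_{21}>0,\qquad G_{1*}=F_{14}-F_{31}>0,\qquad G_{*2}=F_{32}+F_{42}>0.
\]
This is a directed triangle in $G$, a contradiction.

\medskip\noindent\emph{Case B: two zeros in a column}, say $P_{i4}=P_{j4}=0$. We transpose the
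construction. Delete object $4$, add rows $k$ and $\ell$ to form one agent $*$, and decompose the
resulting bistochastic matrix by Lemma~\ref{lem:balance}(a). Each object $x\ne4$ goes to $*$ in two
assignments. Split their weights between ``$k$ receives $x$'' and ``$\ell$ receives $x$'' by a balanced
table, with totals $P_{kx}$ and $P_{\ell x}$, and give object $4$ to the other of $k,\ell$. Columns
$1,2,3$ are then correct, and hence so is column $4$.

\emph{The pair $(k,\ell)$.} Every arc joins $4$ to another object. That object touches no further arc,
so it is a source or a sink, and the flow is tame.

\emph{The pair $(i,j)$.} Object $4$ touches no arc, and on the other objects the flow equals that of
the three-agent decomposition. So there is no directed $4$-cycle, and a bad ordering would have
$4\in\{a,b\}$ and give a directed triangle.

\emph{The remaining pairs.} By symmetry it suffices to treat $(k,i)$. Object $4$ is a source. Hence
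there is no directed $4$-cycle, and after renaming $1,2,3$, any bad ordering has $\{a,b\}=\{3,4\}$,
$c=1$ and $d=2$. For $x,y\in\{1,2,3\}$, let $p_{xy}$ be the weight with which $k$ receives $x$ and $i$
receives $y$, and define $q_{xy}$ likewise with $\ell$ in place of $k$. The flow $F$ of $(k,i)$ and the
three-agent flow $G$ of $(*,i)$ satisfy
\[
F_{xy}=p_{xy}-p_{yx},\qquad F_{4y}=\textstyle\sum_xq_{xy},\qquad G_{xy}=F_{xy}+q_{xy}-q_{yx}.
\]
In particular $|F_{34}|=q_{13}+q_{23}$, and badness says that each of
\[
F_{31}+q_{21}+q_{31},\qquad F_{12},\qquad F_{23}-q_{12}-q_{32}
\]
exceeds $q_{13}+q_{23}$. These three inequalities give, in turn,
\[
G_{31}>q_{23}-q_{21},\qquad G_{12}>q_{23}-q_{21},\qquad G_{23}>0,
\]
and the third also gives $p_{23}>q_{23}$. The table of object $2$ is balanced, so
\[
\min\{p_{23},q_{21}\}=\min\{p_{21},q_{23}\}\le q_{23}<p_{23}.
\]
Thus $q_{21}\le q_{23}$, and $3\to1\to2\to3$ is a directed triangle in $G$, a contradiction.
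\end{proof}

\subsection{Zeros in Distinct Lines}\label{sec:matching}

A \emph{matching} is a set $Z$ of cells, possibly empty, no two of which share a line. Agent $i$ is
\emph{matched} to $x$ if $(i,x)\in Z$. We define a non-zero weighting $\mu_Z$ as follows. Assignments
that use a cell of $Z$ have weight $0$. All others have weight $1$, with one exception: if $|Z|=2$,
the weight is $2$ whenever the two matched agents together receive both or neither of the two
matched objects.

\begin{lemma}\label{lem:matching}
Let $f$ be the flow of $(i,j)$ under $\mu_Z$.
\begin{enumerate}
\item[(a)] If $i$ and $j$ are both unmatched, then $f=0$.
\item[(b)] If $i$ is matched to $a$ and $j$ to $b$, then $f_{ac}+f_{bc}=f_{cd}=f_{da}+f_{db}=0$.
\item[(c)] If $i$ is unmatched and $j$ is matched to $b$, then there is an $s\ge0$ such that
$f_{bx}=s$ and $f_{xy}=0$ for all $x,y\ne b$.
\end{enumerate}
\end{lemma}
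\begin{proof}
Any renaming of agents and objects that preserves $Z$ also preserves $\mu_Z$. In (a), exchanging $i$
and $j$ gives $f=-f$. In (b), exchanging $i$ with $j$ and $a$ with $b$ simultaneously gives
$f_{ac}=-f_{bc}$, $f_{cd}=-f_{cd}$ and $f_{da}=-f_{db}$.

In (c) we have $1\le|Z|\le3$. Suppose first that $|Z|\ne2$. If neither $i$ nor $j$ holds $b$, then
swapping their objects preserves the weight, so $f_{xy}=0$ for $x,y\ne b$. Moreover, $f_{bx}$ counts
the ways to give the two objects outside $\{b,x\}$ to $k$ and $\ell$ while avoiding $Z$. For $|Z|=1$
there are two ways. For $|Z|=3$ there is exactly one: at least one of these two objects is matched
to $k$ or $\ell$ and must go to the other agent, and the forced assignment avoids $Z$ because $Z$ is a
matching.

Finally, let $|Z|=2$, say $Z=\{(j,1),(k,2)\}$. An assignment has weight $2$ if
$(\sigma(j),\sigma(k))$ is $(2,1)$, $(3,4)$ or $(4,3)$, and weight $1$ if it is $(2,3)$, $(2,4)$,
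$(3,1)$ or $(4,1)$. Therefore, with rows indexed by $x$ and columns by $y$,
\[
\big(\mu_Z[\sigma(i)=x,\ \sigma(j)=y]\big)_{x,y}=
\begin{pmatrix}0&2&2&2\\0&0&3&3\\0&3&0&1\\0&3&1&0\end{pmatrix}.
\]
Subtracting the transpose gives (c) with $s=2$.
\end{proof}

\subsection{Assembling the Decomposition}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The decomposition.} Start with the matrix $P$ and with $Z=\emptyset$. Subtract the largest
multiple of $M(\mu_Z)$, possibly zero, that leaves the current matrix non-negative. The cells of $Z$
remain zero, and some cell outside $Z$ is now zero as well. If this cell shares a line with a cell of
$Z$, stop. Otherwise add it to $Z$ and repeat.

The process stops after at most five rounds. From now on, $Z$ denotes the final matching. The
remainder is non-negative, has equal line sums, vanishes on $Z$, and has two zeros in a line. Let
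$\pi'$ be its decomposition from Lemma~\ref{lem:twozeros}. If round $t$ used the matching
$Z_t\subseteq Z$ and the multiple $\alpha_t\ge0$, then
\[
\pi=\pi'+\sum_t\alpha_t\mu_{Z_t}
\]
decomposes $P$. It was constructed without reference to a profile.

Suppose that $e_{ij}(\pi)>\frac12+\delta_{ij}(P)$ for some profile and some $i\ne j$. The flow of
$(i,j)$ splits accordingly as $F=F'+\sum_t\alpha_tf^t$, where $F'$ is tame.
Lemma~\ref{lem:rotation} provides a list whose four rotations all satisfy~\eqref{eq:circ}.

\emph{Sources and sinks.} If $(j,y)\in Z$, then $y$ is a source of $F$, because it is a source of each
summand. This is clear for the summands in which $j$ never receives $y$. In any other summand $f^t$,
agent $j$ is unmatched in $Z_t$. Then Lemma~\ref{lem:matching}(a) and (c), applied to $(j,i)$, show
that all arcs of $f^t$, if there are any, end at the object matched to $i$, which is not $y$.
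Symmetrically, if $(i,x)\in Z$, then $x$ is a sink of $F$.

\emph{Choosing a rotation.} We claim that some rotation $(a,b,c,d)$ has the following properties:
\begin{equation}\label{eq:choice}
F'_{ba}\ge0,\qquad i\text{ is unmatched or }(i,a)\in Z,\qquad j\text{ is unmatched or }(j,b)\in Z.
\end{equation}
If both agents are unmatched, take a rotation with $F'_{ab}\le0$, which exists because $F'$ has no
directed $4$-cycle. Otherwise the first property follows from the other two, since $\pi'$ then never
gives $a$ to $i$ and $b$ to $j$ together. If exactly one agent is matched, rotate its object into the
required position. If both are matched, rotate so that $(j,b)\in Z$. Then $b$ is a source of $F$,
so~\eqref{eq:circ} gives $\kappa_F(a,b,c,d)>F_{ba}\ge0$. Thus an arc leaves $c$ and an arc leaves $d$.
The object matched to $i$ is a sink different from $b$, so it must be $a$. This proves the claim.

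\emph{The contradiction.} Fix a rotation satisfying~\eqref{eq:choice}, and let $f=f^t$ be one of the
summands. Then $f_{ba}\ge0$, since either $f=0$ or $Z_t$ contains $(i,a)$ or $(j,b)$. By
Lemma~\ref{lem:matching},
\[
(f_{ac}+f_{bc},\ f_{cd},\ f_{da}+f_{db})=
\begin{cases}
(0,0,0)&\text{if $Z_t$ matches both or neither of $i,j$,}\\
(f_{ba},0,-f_{ba})&\text{if $Z_t$ matches $j$ but not $i$,}\\
(-f_{ba},0,f_{ba})&\text{if $Z_t$ matches $i$ but not $j$.}
\end{cases}
\]
Every entry is at most $f_{ba}$. Summing over $t$, we obtain
\[
\kappa_F(a,b,c,d)-F_{ba}\ \le\ \kappa_{F'}(a,b,c,d)-F'_{ba}\ \le\ 0,
\]
where the last step holds because $F'$ is tame and $F'_{ba}=|F'_{ab}|$. This
contradicts~\eqref{eq:circ}.
\end{proof}

The theorem of Li, He and Li~\cite{LHL26} follows.

\begin{corollary}\label{cor:main}
With four agents, every SD-EF matrix is EF-decomposable, and $\lambda(R)=\frac12$ for every profile
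$R$.
\end{corollary}
\begin{proof}
An SD-EF matrix has all deficits equal to zero, so the decomposition of Theorem~\ref{thm:main} is
Dec-EF. Hence $\lambda(R)\le\frac12$. For the lower bound, take the matrix with all entries
$\frac14$, which is SD-EF for every profile. An agent who receives its $m$-th best object envies
exactly $m-1$ others. So every decomposition has $\sum_{j\ne i}e_{ij}=(0+1+2+3)/4=\frac32$, and one of
the three terms is at least $\frac12$.
\end{proof}

\paragraph{An example.} Li et al.~\cite{LHL26} show that maximum entropy fails on the matrix
\[
P=\frac1{16}\begin{pmatrix}6&7&0&3\\6&7&3&0\\3&0&13&0\\1&2&0&13\end{pmatrix},
\]
whose rows we call $i,j,k,\ell$. In their profile, $P$ is SD-EF and $2\succ_i1\succ_i4\succ_i3$, and
maximum entropy gives $e_{ij}=\frac{25}{48}$. Row $k$ already has two zeros, so we can apply Case~A at
once and merge objects $1$ and $3$. In units of $\frac1{16}$, agents $i,j,\ell$ then receive
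$(*,2,4)$, $(2,*,4)$, $(4,*,2)$, $(4,2,*)$ with weights $6,7,2,1$. Only the table of $j$ involves a
choice. Its row sums are $7,2$ and its column sums are $6,3$, and the balanced table is
$\left(\begin{smallmatrix}5&2\\1&1\end{smallmatrix}\right)$. We obtain the assignments $1234$, $2134$,
$2314$, $4132$, $4312$, $4231$ with weights $6,5,2,1,1,1$, and $e_{ij}=(6+1+1)/16=\frac12$.

\section{Conclusion}

For four agents, a Dec-EF decomposition of an SD-EF matrix can be written down without knowing the
preferences. It takes at most five subtractions, one $3\times3$ decomposition and three $2\times2$
tables.

Our argument is specific to four agents. Two zeros in a line leave only two usable cells, which is
what permits merging, and Lemma~\ref{lem:matching}(c) relies on only two agents lying outside a pair.
We therefore do not recover the computer-aided results of~\cite{LHL26} for special classes with five
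and six agents, and we do not answer the question of~\cite{KSSY26} for general $n$.
Theorem~\ref{thm:main} suggests a stronger form of that question: does every bistochastic matrix have
one decomposition that is Dec-EF for all profiles under which the matrix is SD-EF?

\end{document}
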